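\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\HH}{\mathbb H^n}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\Lf}{Lip^\alpha_{flag}}

\begin{document}

\title[Endpoint multipliers on flag Lipschitz spaces]{Endpoint Marcinkiewicz multiplier theorems for flag Lipschitz spaces on Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Han, Li and Tan proved that flag singular integrals, and hence smooth Marcinkiewicz multipliers $m(\LL,iT)$, are bounded on the flag Lipschitz spaces of the Heisenberg group $\HH$. We determine how much smoothness is needed. We first give a necessary and sufficient condition for a convolution operator to be bounded on these spaces. We then characterize the bounded functions of the sub-Laplacian by a condition on one-dimensional Fourier transforms. In particular, Bochner--Riesz means of critical order are bounded on the flag Lipschitz spaces, although they are unbounded on the classical ones. Finally, we prove a two-parameter multiplier theorem at the endpoint of the M\"uller--Ricci--Stein condition, and show that no regular $L^2$ smoothness condition can improve it.
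\end{abstract}
\maketitle

\section{Introduction}

The theory of singular integrals is organized by dilations. A one-parameter family leads to the Calder\'on--Zygmund operators, and independent dilations of several groups of variables lead to the product theory of R.~Fefferman and Stein \cite{FS}. M\"uller, Ricci and Stein \cite{MRS1,MRS2} found that spectral analysis on the Heisenberg group produces a third structure, in which the second parameter is implicit. The resulting flag kernels were later studied on general homogeneous groups in \cite{NRSW}.

We write $\HH=\mathbb C^n\times\R$, with Lebesgue measure and the product
\[
(z,t)(z',t')=\big(z+z',\,t+t'+\tfrac12\operatorname{Im}(z\cdot\overline{z'})\big).
\]
Other normalizations differ by a rescaling of $t$, which affects none of our theorems. Let $X_j,Y_j$ be the left-invariant vector fields equal to $\partial_{x_j},\partial_{y_j}$ at the origin, and put $\LL=-\sum_j(X_j^2+Y_j^2)$ and $T=\partial_t$. The joint spectrum of $\LL$ and $iT$ is the closure of the fan $\{((2\ell+n)|\lambda|,\lambda):\ell=0,1,\dots,\ \lambda\ne0\}$. By a \emph{multiplier} we mean a bounded continuous function $m$ on $(0,\infty)\times(\R\setminus\{0\})$.

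Fix $\chi\in C_c^\infty(\R)$, positive on $(\frac12,2)$ and zero elsewhere, with $\sum_{j\in\mathbb Z}\chi(2^{-j}\xi)=1$ for $\xi>0$. Set
\[
m^{r,s}(\xi,\mu)=\chi(\xi)\chi(\mu)\,m(r\xi,s\mu),\qquad r>0,\ s\neq0 .
\]
It is proved in \cite{MRS1} that $m(\LL,iT)$ has a flag kernel, and is bounded on $L^p$ for $1<p<\infty$, when the functions $m^{r,s}$ are bounded in $C^\infty$. In \cite{MRS2} the hypothesis for $L^p$ boundedness was lowered to
\begin{equation}\label{MRS}
\sup_{r,s}\big\|(1+|\tau|)^{\beta_1}(1+|\tau|+|u|)^{\beta_2}\,\widehat{m^{r,s}}(\tau,u)\big\|_{L^2(\R^2)}<\infty
\end{equation}
with $\beta_1>n$ and $\beta_2>\frac12$. For functions of $\LL$ alone this is the condition of order greater than $n+\frac12$ of M\"uller and Stein \cite{MS} and Hebisch \cite{He}. M\"uller and Seeger \cite{MSe} refined the latter to a summability condition by means of sharp wave estimates. M\"uller, Niedorf, Seeger and Stovall \cite{MNSS} recently obtained $p$-sensitive versions, with a strict inequality in the order of smoothness.

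Outside the range $1<p<\infty$ one needs spaces adapted to the flag structure. Han, Lu and Sawyer \cite{HLS} introduced the flag Hardy spaces. Chen, Cowling, Lee, Li and Ottazzi \cite{CCLLO} proved boundedness on $H^1_{flag}$ under the condition of \cite{MRS2}. Han, Han, Li and Tan \cite{HHLT} introduced the flag Lipschitz spaces $\Lf$, $\alpha=(\alpha_1,\alpha_2)$. Their main theorem \cite[Theorem 1.7]{HHLT} states that flag singular integrals, and so infinitely smooth Marcinkiewicz multipliers, are bounded on them.

It is natural to ask exactly which operators are bounded on $\Lf$, and what happens at the excluded endpoint of \eqref{MRS}. These are the questions studied here.

For $0<\alpha_1,\alpha_2<1$ the space $\Lf$ is defined in \cite{HHLT} by the inequality
\[
|f(xh(0,w))-f(xh)-f(x(0,w))+f(x)|\le C|h|^{\alpha_1}|w|^{\alpha_2},\qquad x,h\in\HH,\ w\in\R,
\]
where $|(z,t)|^2=|z|^2+|t|$. For all $\alpha$ it has a Littlewood--Paley description \cite[Theorem 1.6]{HHLT}. By the usual almost orthogonality argument, that description does not depend on the Littlewood--Paley functions. We use the spectral ones,
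\[
P_j=\chi(2^{-j}\LL),\qquad Q_k=\chi(2^{-k}|T|),
\]
and take the description as the definition. Let $\mathcal S_{flag}$ be the space of functions $\int G(z,t-v,v)\,dv$, where $G$ is a Schwartz function on $\HH\times\R$ all of whose moments in either factor vanish.

\begin{definition}
For $\alpha_1,\alpha_2>0$, the space $\Lf$ consists of the $f\in\mathcal S_{flag}'$ with
\[
\|f\|_\alpha=\sup_{j,k\in\mathbb Z}2^{j\alpha_1/2+k\alpha_2}\|P_jQ_kf\|_\infty<\infty .
\]
For $\gamma>0$, the classical Lipschitz space $Lip^\gamma$ has the norm $\sup_j2^{j\gamma/2}\|P_jf\|_\infty$. If $S$ is bounded on $L^2$ and $X$ is one of these spaces, $\|S\|_{X\to X}$ is the best constant in $\|Sf\|_X\le C\|f\|_X$ for $f\in L^2\cap X$.
\end{definition}

The first result is a flag version of a criterion that goes back to Taibleson \cite{Ta} in the Euclidean case.

\begin{theorem}\label{t1}
Let $S$ be left-invariant and bounded on $L^2(\HH)$, and let $\kappa_{j,j',k}$ be the convolution kernel of $P_jQ_kSP_{j'}$. Then
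\[
\|S\|_{\Lf\to\Lf}\sim A(S):=\sup_{j,k}\sum_{j'}2^{(j-j')\alpha_1/2}\|\kappa_{j,j',k}\|_1 .
\]
If $A(S)<\infty$, then $S$ extends boundedly to all of $\Lf$.
\end{theorem}

For a flag singular integral, the almost orthogonality estimate in \cite[Section 4]{HHLT} gives $\|\kappa_{j,j',k}\|_1\le C_M2^{-M|j-j'|}$ for all $M$. Thus Theorem \ref{t1} contains the main theorem of \cite{HHLT}.

The substance of this paper is to convert $A(S)$ into conditions on the multiplier. Let $\DD=\{1,2,4,\dots\}$, $I_1=[-1,1]$, and $I_R=\{R/2<|\tau|\le R\}$ for $R\in\DD$, $R\ge2$. The letters $R,U$ always denote elements of $\DD$, and functions of $\rho>0$ are extended by zero to $\rho\le0$.

\begin{theorem}\label{t2}
Let $F$ be bounded and continuous on $(0,\infty)$, and put $F_r(\rho)=\chi(\rho^2)F(r\rho^2)$ for $\rho>0$. Then, for all $\alpha_1,\alpha_2,\gamma>0$,
\begin{align}
\|F(\LL)\|_{\Lf\to\Lf}&\sim\sup_{r>0}\ \sup_{R}\ R^n\int_{I_R}|\widehat{F_r}(\tau)|\,d\tau,\label{flagchar}\\
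\|F(\LL)\|_{Lip^\gamma\to Lip^\gamma}&\sim\sup_{r>0}\ \sum_{R}\ R^n\int_{I_R}|\widehat{F_r}(\tau)|\,d\tau.\label{classchar}
\end{align}
Moreover, if $m$ is any multiplier and $g^{r,s}(\rho,\mu)=m^{r,s}(\rho^2,\mu)$ for $\rho>0$, then
\begin{equation}\label{wiener}
\|m(\LL,iT)\|_{\Lf\to\Lf}\lesssim\sup_{r,s}\sup_R R^n\int_{I_R}\int_\R|\widehat{g^{r,s}}(\tau,u)|\,du\,d\tau .
\end{equation}
\end{theorem}

The upper bound in \eqref{classchar} is a direct consequence of \cite{MSe}. The lower bound is a Heisenberg analogue of the Euclidean description of radial multipliers; compare \cite{GS}. The notable feature of \eqref{flagchar} is that the sum over $R$ has become a supremum.

We turn to $L^2$ conditions in both variables. For a function $g$ on $\R^2$ put $\omega_g(R,U)=\|\widehat g\|_{L^2(I_R\times I_U)}$. For $\omega\colon\DD^2\to[0,\infty)$ put
\[
[\omega]=\sum_{R,U}R^nU^{1/2}\omega(R,U)+\sup_R R^{n+1/2}\Big(\sum_U\omega(R,U)^2\Big)^{1/2}.
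\]
Call $\omega$ \emph{regular} if it is positive and $\omega(R',U')\le C\omega(R,U)$ whenever $R'/R$ and $U'/U$ lie in $[\frac12,2]$. Our main result is the following.

\begin{theorem}\label{t3}
{\rm(i)} For every multiplier $m$ and all $\alpha_1,\alpha_2>0$,
\[
\|m(\LL,iT)\|_{\Lf\to\Lf}\lesssim\sup_{r,s}\,[\omega_{m^{r,s}}].
\]
{\rm(ii)} If $\omega$ is regular and $[\omega]=\infty$, there is a multiplier $m$ such that $\omega_{m^{r,s}}\le\omega$ for all $r,s$, and $m(\LL,iT)$ is unbounded on every $\Lf$.
\end{theorem}

Thus a regular modulus of smoothness $\omega$ guarantees boundedness if and only if $[\omega]<\infty$.

\begin{corollary}\label{cor}
{\rm(a)} Let $\beta_1,\beta_2\ge0$. Condition \eqref{MRS} guarantees boundedness on $\Lf$ if and only if $\beta_2>\frac12$ and $\beta_1+\beta_2>n+\frac12$.

{\rm(b)} The operator $F(\LL)G(iT)$ is bounded on $\Lf$ if the functions $\chi F(r\cdot)$, $r>0$, are bounded in the Besov space $B^{n+1/2}_{2,\infty}(\R)$ and the functions $\chi G(s\cdot)$, $s\ne0$, are bounded in $B^{1/2}_{2,1}(\R)$. In particular, H\"ormander's condition of the critical order $n+\frac12$ suffices for $F(\LL)$.

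{\rm(c)} Let $\delta>0$. The Bochner--Riesz mean $(1-\LL)_+^\delta$ is bounded on $\Lf$ if and only if $\delta\ge n$. It is bounded on $Lip^\gamma$ if and only if $\delta>n$.
\end{corollary}

The endpoint gain has the following source. The flag norm sees one dyadic value $N$ of $\LL/|T|$ at a time, and oscillation of the multiplier at frequency $R$ has its full effect only when $N\sim R$. To prove this we refine two known methods. Section 3 uses the subordination of the wave group to the Schr\"odinger group from \cite{MSe}; the decay for $N\ll R$ is closely related to the estimates there for the inner parts of the wave front. Section 4 uses weighted $L^2$ estimates for Laguerre expansions, as in \cite{MS,MRS1,MRS2}.

For multipliers that depend on both variables, \eqref{wiener} and Theorem \ref{t3}(i) are sufficient conditions but not necessary ones, since the operator sees $m$ only on the fan. In that generality the exact criterion is \eqref{crit} below. We make no endpoint claim on $L^p$ or $H^1_{flag}$.

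\section{Proof of Theorem \ref{t1}}

The kernel of $\chi(\LL)$ is a Schwartz function \cite{Hu}. Hence the operators $\chi(\LL/r)$ and $\chi(iT/s)$ are uniformly bounded on $L^1$ and $L^\infty$. Put $\widetilde P_j=P_{j-1}+P_j+P_{j+1}$ and define $\widetilde Q_k$ likewise. The operator $S$ commutes with central translations, and so with $Q_k$.

Suppose that $A(S)<\infty$. For $f\in\Lf$ set
\[
u_{j,k}=\sum_{j'}(\widetilde P_{j'}\widetilde Q_kf)*\kappa_{j,j',k}.
\]
The series converges uniformly, and $\|u_{j,k}\|_\infty\lesssim A(S)2^{-j\alpha_1/2-k\alpha_2}\|f\|_\alpha$. If $f\in L^2$, then $u_{j,k}=P_jQ_kSf$, which proves the upper bound.

In general $u_{j,k}=\widetilde P_j\widetilde Q_ku_{j,k}$. For $\phi\in\mathcal S_{flag}$, smoothness and the moment conditions give $\|\widetilde P_j\widetilde Q_k\phi\|_1\le C_M2^{-M(|j|+|k|)}$ for every $M$. So $Sf:=\sum_{j,k}u_{j,k}$ converges in $\mathcal S'_{flag}$. Only nine terms contribute to each $P_jQ_kSf$, and therefore $\|Sf\|_\alpha\lesssim A(S)\|f\|_\alpha$.

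For the lower bound fix $j$, $k$, an integer $J$ and a ball $B$. The kernels $\kappa_{j,j',k}$ belong to $L^2$. Choose compactly supported $h_{j'}$ with $|h_{j'}|\le1$ and $h_{j'}*\kappa_{j,j',k}(0)=\int_B|\kappa_{j,j',k}|$. The function
\[
f=\sum_{|j'|\le J}2^{-j'\alpha_1/2-k\alpha_2}P_{j'}\widetilde Q_kh_{j'}
\]
is in $L^2$, and $\|f\|_\alpha\lesssim1$. Since $P_jQ_kSf$ is continuous,
\[
\|Sf\|_\alpha\ge2^{j\alpha_1/2+k\alpha_2}|P_jQ_kSf(0)|=\sum_{|j'|\le J}2^{(j-j')\alpha_1/2}\int_B|\kappa_{j,j',k}| .
\]
Letting $J$ and $B$ increase completes the proof of Theorem \ref{t1}. \qed

\medskip
We record what this means for multipliers. Let $\varphi_\ell(x)=L^{n-1}_\ell(x)e^{-x/2}$, where $L_\ell^{n-1}$ is the Laguerre polynomial. The kernel $K_m$ of $m(\LL,iT)$ satisfies (see \cite{Th})
\begin{align}
K_m(z,t)&=(2\pi)^{-n-1}\int_\R e^{-i\lambda t}\sum_{\ell\ge0}m((2\ell+n)|\lambda|,\lambda)\,\varphi_\ell(|\lambda||z|^2/2)\,|\lambda|^nd\lambda,\label{kernel}\\
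\int K_m\overline{K_{m'}}&=(2\pi)^{-n-1}\int_\R\sum_{\ell\ge0}\binom{\ell+n-1}{\ell}(m\overline{m'})((2\ell+n)|\lambda|,\lambda)\,|\lambda|^nd\lambda.\label{planch}
\end{align}
We shall also use the generating function
\begin{equation}\label{gen}
\sum_{\ell\ge0}e^{-(2\ell+n)w}\varphi_\ell(x)=(2\sinh w)^{-n}e^{-\frac x2\coth w},\qquad\operatorname{Re}w>0 .
\end{equation}

For $g$ compactly supported in $\R\times(0,\infty)$ and $N>0$, let $K_{g,N}$ be the kernel \eqref{kernel} associated with $g(\xi,N\lambda)$. Multiplying $g(\xi,\mu)$ by $e^{iu\mu}$ translates $K_{g,N}$ by $Nu$ in the variable $t$.

If $S=m(\LL,iT)$, then $\kappa_{j,j',k}=0$ for $|j-j'|>1$. So $A(S)$ is comparable to the supremum over $r,s$ of the $L^1$ norm of the kernel of $S\chi(\LL/r)\chi(iT/s)$. After an automorphic dilation, and a reflection in $t$ if $s<0$, we obtain
\begin{equation}\label{crit}
\|m(\LL,iT)\|_{\Lf\to\Lf}\sim\sup_{r,s}\|K_{m^{r,s},\,r/|s|}\|_1 .
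\end{equation}
These kernels vanish when $r/|s|<\frac14$, so from now on $N\ge\frac14$. The same proof with the operators $Q_k$ deleted gives
\begin{equation}\label{critcl}
\|F(\LL)\|_{Lip^\gamma\to Lip^\gamma}\sim\sup_r\|F_r(\sqrt\LL)\|_{L^1\to L^1}.
\end{equation}

\section{Proof of Theorem \ref{t2}}

Write $\vartheta=\min(R/N,N/R)$, so that $\sum_R\vartheta^{1/2}\lesssim1$ uniformly in $N$. Let $a$ be smooth and supported in $[\frac14,4]^2$, and put
\[
W_{\tau,N}=K_{g,N},\qquad g(\xi,\mu)=e^{i\tau\sqrt\xi}\,a(\sqrt\xi,\mu).
\]

\begin{lemma}\label{wave}
The following estimates hold, with constants depending only on $n$ and on bounds for finitely many derivatives of $a$.

{\rm(i)} If $\tau\in I_R$, then $\|W_{\tau,N}\|_1\lesssim R^n(\vartheta^{1/2}+R^{-1/4})$.

{\rm(ii)} If $R\ge2$ and $N=32R$, then
\[
\int_{I_R}|W_{\tau,N}(z,t)|\,d\tau\lesssim R^{-n-1}\Gamma_R(z),\qquad
\Gamma_R(z)=R^{-1/2}+\mathbf 1_{\{|z|>c_0R\}}e^{-c|z|^2/R^2},
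\]
where $c,c_0>0$ are absolute constants.
\end{lemma}

Note that $\sum_R\Gamma_R(z)\lesssim1$ uniformly in $z$.

\begin{proof}
By complex conjugation we may assume that $\tau\ge0$. If $\tau<1$, we absorb $e^{i(\tau-1)\rho}$ into $a(\rho,\mu)$. So let $\tau\ge1$. Throughout the proof
\[
\lambda=\frac\mu N,\quad y=\frac{|z|^2}4,\quad w=\frac1N-i\theta,\quad\sigma=|\sinh w|,\quad v=\frac y{(N\sigma)^2}.
\]
We have $\sigma^2=\sinh^2(1/N)+\sin^2\theta$, and hence
\[
\frac1N\le\sigma\lesssim\min\Big(1,|\theta|+\frac1N\Big),\qquad
\coth w=\frac{\sinh(2/N)+i\sin2\theta}{2\sigma^2}.
\]
It follows that $\lambda y\operatorname{Re}\coth w=c_N\mu v$ with $1\le c_N\lesssim1$. For $x\in\R$ and $B$ supported in $[\frac14,4]$, two integrations by parts in $\mu$ now give
\begin{equation}\label{mu}
\Big|\int e^{i\lambda x-\lambda y\coth w}B(\mu)\,d\mu\Big|\lesssim\|B\|_{C^2}\,e^{-v/5}\Big(1+\frac{|x-y\operatorname{Im}\coth w|}N\Big)^{-2}.
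\end{equation}
For fixed $\theta$, the measure $dz$ acts on radial functions as a constant times $(N\sigma)^{2n}v^{n-1}dv$.

\smallskip
\emph{Step 1: a formula for the kernel.} Fourier inversion applied to the function $x\mapsto e^{x/N}g(x\lambda,\mu)$ gives $g(x\lambda,\mu)=\int_\R A(\theta,\mu)e^{-xw}d\theta$, where
\[
A(\theta,\mu)=\frac N{\pi\mu}\int e^{i(\tau\rho-N\theta\rho^2/\mu)}e^{\rho^2/\mu}a(\rho,\mu)\,\rho\,d\rho .
\]
If $N\theta/\tau\notin[\frac1{48},12]$, the derivative of the phase is $\gtrsim\tau+N|\theta|$ in modulus. For $N\theta/\tau\in[\frac1{64},16]$ we apply stationary phase with parameters; the critical value is $\lambda\tau^2/(4\theta)$. With a partition of unity this yields
\[
\lambda^nA(\theta,\mu)=N^{1-n}\Big[\tau^{-1/2}e^{i\lambda\tau^2/(4\theta)}\,b(N\theta/\tau,\mu)+e(\theta,\mu)\Big].
\]
Here $b$ is supported in $[\frac1{64},16]\times[\frac14,4]$, its derivatives are bounded uniformly in $\tau$, and $\|e(\theta,\cdot)\|_{C^2}\le C_M(\tau+N|\theta|)^{-M}$ for every $M$. We set $x=2\ell+n$ and sum over $\ell$ by \eqref{gen}. Then $W_{\tau,N}$ is a constant multiple of $W'+W''$, where
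\begin{align*}
W'&=N^{-n}\tau^{-1/2}\iint e^{-i\lambda t+\lambda\Phi(\theta)}\beta(\theta,\mu)\,d\theta\,d\mu,\\
W''&=N^{-n}\iint e^{-i\lambda t-\lambda y\coth w}(\sinh w)^{-n}e(\theta,\mu)\,d\theta\,d\mu,
\end{align*}
with $\Phi(\theta)=i\tau^2/(4\theta)-y\coth w$ and $\beta=(\sinh w)^{-n}b(N\theta/\tau,\mu)$. By \eqref{mu},
\[
\|W''\|_1\lesssim N\int(N\sigma)^n(\tau+N|\theta|)^{-M}d\theta\lesssim\tau^{n+1-M},\qquad\|W''\|_\infty\lesssim N^{-1}\tau^{1-M}.
\]
So $W''$ is harmless in both (i) and (ii).

\smallskip
\emph{Step 2: integration by parts in $\theta$.} In $W'$ the variable $\theta$ ranges over $J=[\tau/(64N),16\tau/N]$. On $J$ we have $\sigma\lesssim\theta\sim\tau/N$, so
\[
\|\beta(\theta,\cdot)\|_{C^2}\lesssim\sigma^{-n},\qquad\|\partial_\theta\beta(\theta,\cdot)\|_{C^2}\lesssim\sigma^{-n-1}.
\]
Write $\Phi'=-iN^2p$, where
\[
p=q+\frac y{N^2\sinh^2w},\qquad q=\frac{\tau^2}{4N^2\theta^2}\sim1 .
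\]
Then $|p|\ge|q-v|$, and differentiation gives
\[
p'=2ip\coth w-2q\Big(\frac1\theta+i\coth w\Big).
\]
Thus $|p'|\lesssim|p|/\sigma+E$, where $E=|\theta^{-1}+i\coth w|\lesssim1/\sigma$.

Let $0<\epsilon\le1$ and $\Lambda=\epsilon^2+|p|^2$. Since $pe^{\lambda\Phi}=i(\mu N)^{-1}\partial_\theta e^{\lambda\Phi}$,
\[
\int e^{\lambda\Phi}\beta\,d\theta=\int e^{\lambda\Phi}\Big[\frac{\epsilon^2}\Lambda\beta-\frac i{\mu N}\,\partial_\theta\Big(\frac{\bar p}\Lambda\beta\Big)\Big]d\theta .
\]
The function $p$ does not depend on $\mu$, and $|\partial_\theta(\bar p/\Lambda)|\le3|p'|/\Lambda$. Hence \eqref{mu} gives
\begin{equation}\label{point}
|W'(z,t)|\lesssim N^{-n}\tau^{-1/2}\int_J\sigma^{-n}He^{-v/5}\Big(1+\frac{|\Psi|}N\Big)^{-2}d\theta,
\end{equation}
where
\[
H=\frac{\epsilon^2+E/N}\Lambda+\frac1{N\sigma\Lambda^{1/2}},\qquad
\Psi=\frac{\tau^2}{4\theta}-t-y\,\frac{\sin\theta\cos\theta}{\sigma^2}.
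\]

\smallskip
\emph{Step 3: proof of} (i). We integrate \eqref{point} first in $t$ and then in $z$. Since $\Lambda\ge\epsilon^2+(q-v)^2$ and $|J|\sim\tau/N$,
\begin{equation}\label{L1}
\|W'\|_1\lesssim\tau^{1/2}\sup_{\theta\in J}\,(N\sigma)^n\Big[\epsilon+\frac E{N\epsilon}+\frac{\log(2/\epsilon)}{N\sigma}\Big].
\end{equation}

If $\tau>N/32$, take $\epsilon=\frac12N^{-1/2}$. The bracket is $\lesssim N^{-1/2}/\sigma$. As $n\ge1$, we get $\|W'\|_1\lesssim\tau^{1/2}N^{n-1/2}\lesssim R^n\vartheta^{1/2}$.

If $\tau\le N/32$, then $\theta\le\frac12$, $|w|<1$ and $\sigma\sim|w|\sim\theta\sim\tau/N$ on $J$. From $\coth w=w^{-1}+O(|w|)$ we obtain
\[
E\lesssim\Big|\frac1\theta-\frac1{\theta+i/N}\Big|+\theta\lesssim\frac1{N\theta^2}+\theta .
\]
Take $\epsilon=\max(\tau^{-1},\tau^{1/2}/N)$, so that $E/N\lesssim\epsilon^2$. Then \eqref{L1} gives
\[
\|W'\|_1\lesssim\tau^n\Big(\frac\tau N+\frac{\log2\tau}{\tau^{1/2}}\Big),
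\]
and (i) follows.

\smallskip
\emph{Step 4: proof of} (ii). Now $N=32R$ and $R/2<\tau\le R$, so $J\subset J_0=[2^{-12},\frac12]$. On $J_0$ we have $\sigma\sim1$, $q\sim1$ and $E\lesssim1$. With $\epsilon=N^{-1/2}$,
\[
H\lesssim\frac{1+\Lambda^{1/2}}{N\Lambda}\lesssim\frac{1+v}{1+N(q-v)^2}.
\]
By \eqref{point}, $\int_{R/2}^R|W'|\,d\tau\lesssim R^{-n-1/2}e^{-c|z|^2/R^2}\,\mathcal I$, where
\[
\mathcal I=\int_{J_0}\int_{R/2}^R\frac{d\tau\,d\theta}{(1+|\Psi|/N)^2\,(1+N(q-v)^2)} .
\]
Observe that $\partial_\tau\Psi=\tau/(2\theta)\sim N$. If $|z|\le c_0R$ with $c_0$ small, then $q-v\gtrsim1$, and so $\mathcal I\lesssim N^{-1}$.

If $|z|>c_0R$, we use the identity
\[
\theta N^2(q-v)=\Psi+t-y\,\nu(\theta),\qquad\nu(\theta)=\frac{\theta-\sin\theta\cos\theta}{\sigma^2}.
\]
Because $\sigma^2\ge\sin^2\theta$, on $J_0$ we have
\[
\nu'(\theta)\ge2\sigma^{-4}\sin\theta\,(\sin\theta-\theta\cos\theta)\gtrsim1 .
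\]
Take $\Psi$ as the variable in place of $\tau$, and integrate in $\theta$ first. This gives
\[
\mathcal I\lesssim\int_\R\frac{d\Psi}{N(1+|\Psi|/N)^2}\int_{J_0}\frac{d\theta}{1+N^{-3}(\Psi+t-y\nu(\theta))^2}\lesssim\frac{N^{3/2}}y\lesssim N^{-1/2}.
\]
The two bounds for $\mathcal I$ prove (ii).
\end{proof}

The lower bounds follow from part (ii) by duality.

\begin{lemma}\label{lower}
There is $R_0=R_0(n)$ with the following property. Let $f$ be continuous and supported in $[\frac12,2]$, let $R\ge R_0$ and $N=32R$. Let $K$ be the kernel of either $f(\sqrt\LL)$ or $f(\sqrt\LL)\chi(NiT)$. Then
\[
R^n\int_{I_R}|\widehat f(\tau)|\,d\tau\lesssim\int_{\HH}|K(z,t)|\,\Gamma_R(z)\,dz\,dt .
\]
\end{lemma}

\begin{proof}
Let $k=1$ in the first case and $k=2$ in the second, and put
\[
\Omega(\rho)=2N\rho^{2n+1}\sum_{\ell\ge0}\binom{\ell+n-1}{\ell}(2\ell+n)^{-n-1}\chi\Big(\frac{N\rho^2}{2\ell+n}\Big)^k .
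\]
For $\rho\in[\frac14,4]$ only terms with $2\ell+n\sim N$ occur. When $R\ge R_0$, we therefore have $\Omega\gtrsim1$ on this interval, and all derivatives of $\Omega$ are bounded there uniformly in $N$.

Choose $\widetilde\chi\in C_c^\infty((\frac14,4))$ real and equal to $1$ on $[\frac12,2]$. Define $W_{\tau,N}$ with $a(\rho,\mu)=\widetilde\chi(\rho)\chi(\mu)/\Omega(\rho)$. By \eqref{planch} and the substitution $\lambda=\rho^2/(2\ell+n)$,
\[
\int K\,\overline{W_{\tau,N}}=(2\pi)^{-n-1}N^{-1}\int f(\rho)e^{-i\tau\rho}d\rho=(2\pi)^{-n-1}N^{-1}\widehat f(\tau).
\]
Take absolute values, integrate over $I_R$, and apply Lemma \ref{wave}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Choose $a=1$ on $[\frac12,2]^2$. By Fourier inversion, with $N=r/|s|$,
\[
K_{m^{r,s},N}(z,t)=(2\pi)^{-2}\iint\widehat{g^{r,s}}(\tau,u)\,W_{\tau,N}(z,t-Nu)\,d\tau\,du .
\]
Since $\sum_R(\vartheta^{1/2}+R^{-1/4})\lesssim1$, Lemma \ref{wave}(i) and \eqref{crit} give \eqref{wiener}. If $m=F(\xi)$, then $g^{r,s}=F_r\otimes\chi$, and we obtain the upper bound in \eqref{flagchar}.

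For the upper bound in \eqref{classchar} we use \cite[Theorem 1.2]{MSe}: if $\phi\in C_c^\infty((\frac12,2))$, then
\[
\|\phi(\sqrt\LL)e^{i\tau\sqrt\LL}\|_{L^1\to L^1}\lesssim(1+|\tau|)^n .
\]
The theorem is stated there for $|\tau|\ge1$, and smaller $\tau$ are covered by \cite{Hu}. Take $\phi=1$ on the support of $F_r$, and apply Fourier inversion and \eqref{critcl}.

We turn to the lower bounds. The $L^1$ norm of a kernel dominates the values of its multiplier on the fan, and $\chi(1)=1$. So \eqref{crit} with $s=r/n$, and \eqref{critcl}, show that both operator norms are $\gtrsim\|F\|_\infty$. This controls the finitely many $R<R_0$. For $R\ge R_0$ apply Lemma \ref{lower} to $f=F_r$. The second choice of $K$, together with \eqref{crit} for $s=r/(32R)$, gives the lower bound in \eqref{flagchar}. The first choice, summed over $R$, gives the lower bound in \eqref{classchar}, because $\sum_R\Gamma_R\lesssim1$.
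\end{proof}

\section{Proof of Theorem \ref{t3}}

We begin with the kernel estimate behind part (i).

\begin{lemma}\label{L2}
Let $g$ be smooth and supported in $[\frac14,4]^2$. Suppose that $\|\partial_\xi^k\partial_\mu^lg\|_2\le AR^kU^l$ for $k\le2n+4$ and $l\le1$. Then
\[
\|K_{g,N}\|_1\lesssim AR^n(U+\vartheta R)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $\lambda=\mu/N$ and $\eta=\min(1,R/N)$. For smooth $G$ supported in a fixed set $[-C,C]\times[\frac14,4]$, put $\|G\|_{(k)}=\max_{l\le k}R^{-l}\|\partial_\xi^lG\|_2$.

If the points $\xi_\ell$ are spaced by $h$, then $h\sum_\ell|f(\xi_\ell)|^2\le\|f\|_2^2+2h\|f\|_2\|f'\|_2$. In \eqref{planch} we have $(\ell+1)\lambda\lesssim1$ on the support of $G$. Taking $h=2\lambda$, we get
\begin{equation}\label{sample}
\|K_{G,N}\|_2\lesssim N^{-1/2}(1+R/N)^{1/2}\|G\|_{(1)} .
\end{equation}

The Laguerre recurrences are
\begin{align*}
x\varphi_\ell&=-(\ell+1)\varphi_{\ell+1}+(2\ell+n)\varphi_\ell-(\ell+n-1)\varphi_{\ell-1},\\
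2x\varphi_\ell'&=(\ell+1)\varphi_{\ell+1}-n\varphi_\ell-(\ell+n-1)\varphi_{\ell-1},
\end{align*}
with $\varphi_{-1}=0$. We insert them in \eqref{kernel} and shift the index; for multiplication by $t$ we first integrate by parts in $\lambda$. The result is
\[
|z|^2K_{G,N}=K_{ZG,N},\qquad it\,K_{G,N}=K_{VG,N},
\]
where
\begin{align*}
ZG&=-\frac\xi{\lambda^2}D_2G-\frac n\lambda D_1G,\\
VG&=N\partial_\mu G+\frac\xi\lambda\Big(\partial_\xi G-\frac{D_1G}{4\lambda}\Big)-\frac n{4\lambda}D_2G .
\end{align*}
Here $D_1G=G(\xi+2\lambda,\mu)-G(\xi-2\lambda,\mu)$ and $D_2G=G(\xi+2\lambda,\mu)-2G(\xi,\mu)+G(\xi-2\lambda,\mu)$. The value $G(\xi-2\lambda,\mu)$ has coefficient zero when $\ell=0$, so there is no boundary term.

Taylor's formula in $\xi$ when $R\le N$, and the triangle inequality and mean value estimate when $R>N$, give
\[
\|D_1G\|_{(k)}\lesssim\eta\|G\|_{(k+1)},\qquad\|D_2G\|_{(k)}\lesssim\eta^2\|G\|_{(k+2)},
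\]
\[
\Big\|\partial_\xi G-\frac{D_1G}{4\lambda}\Big\|_{(k)}\lesssim R\eta^2\|G\|_{(k+3)} .
\]
The factor $\eta^2$ in the last bound is what produces the endpoint gain. Since $N\eta\ge\frac14$, it follows that
\[
\|ZG\|_{(k)}\lesssim(N\eta)^2\|G\|_{(k+2)},\qquad\|Vg\|_{(2n+1)}\lesssim AN(U+R\eta^2).
\]
Apply \eqref{sample} to $g$, $Z^ng$, $Vg$ and $Z^nVg$. With $z_0=N\eta$ and $t_0=N(U+R\eta^2)$ we obtain
\[
\big\|(1+|z|/z_0)^{2n}(1+|t|/t_0)K_{g,N}\big\|_2\lesssim AN^{-1/2}(1+R/N)^{1/2}.
\]
By the Cauchy--Schwarz inequality,
\[
\|K_{g,N}\|_1\lesssim A(N\eta)^n(U+R\eta^2)^{1/2}(1+R/N)^{1/2}.
\]
For $R\le N$ this is $\lesssim AR^n(U+\vartheta^2R)^{1/2}$. For $R>N$ it is $\lesssim AR^n\vartheta^{n-1/2}(U+R)^{1/2}$. Both bounds imply the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}{\rm(i)}]
Fix $r,s$, and put $g=m^{r,s}$, $N=r/|s|$ and $\omega=\omega_g$. We may assume that $[\omega]<\infty$, and then $\widehat g\in L^1$. For each $R$ let $U_R$ be the largest element of $\DD$ not exceeding $\max(1,\vartheta R)$.

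Partition the frequency plane into the sets $I_R\times[-U_R,U_R]$ and the sets $I_R\times I_U$ with $U>U_R$. Multiply each corresponding piece of $g$ by a fixed cutoff that is supported in $[\frac14,4]^2$ and equal to $1$ on $[\frac12,2]^2$. The resulting series converges uniformly to $g$. By Plancherel's theorem, Lemma \ref{L2} applies to each term with $A$ a constant times the $L^2$ norm of the piece. Hence
\begin{align*}
\|K_{g,N}\|_1&\lesssim\sum_RR^n(1+\vartheta R)^{1/2}\Big(\sum_U\omega(R,U)^2\Big)^{1/2}+\sum_R\sum_{U>U_R}R^nU^{1/2}\omega(R,U)\\
&\lesssim[\omega]\Big(\sum_R(R^{-1/2}+\vartheta^{1/2})+1\Big)\lesssim[\omega].
\end{align*}
The conclusion follows from \eqref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}{\rm(ii)}]
Replace $\omega$ by $\min(\omega,R^{-n}U^{-1/2})$. The new function is regular and summable. It still satisfies $[\omega]=\infty$: either only finitely many values have changed, or the first sum in $[\omega]$ diverges.

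Put $e_R(x)=\chi(x)e^{iRx}$ and $c_R(x)=\chi(x)e^{iRx^2}$. Call $g$ \emph{admissible} if it is a finite sum of one of the forms
\[
\sum\pm\,\omega(R,U)\,e_R\otimes c_U,\qquad\sum\pm\,\omega(R,U)\,e_R\otimes e_U,
\]
over distinct pairs $(R,U)$. Let $f$ be $e_R$ or $c_R$, and let $r\in[\frac14,4]$. Plancherel's theorem and integration by parts give
\[
\big\|(\chi f(r\cdot))^\wedge\big\|_{L^2(I_{R'})}\le C_M\min(R/R',R'/R)^M
\]
for every $M$. Since $\omega$ is regular, there is a constant $C_1$ such that every admissible $g$ satisfies $|g|\le C_1$ and $\omega_{g^{r,s}}\le C_1\omega$ for all $r,s$.

We claim that there are admissible $g_j$ and numbers $N_j$ with $\|K_{g_j,N_j}\|_1\to\infty$. Granting this, let $r_j=100^j$ and
\[
m(\xi,\lambda)=C_1^{-1}\sum_jg_j(\xi/r_j,\,N_j\lambda/r_j).
\]
This is a multiplier. At most one $j$ contributes to each $m^{r,s}$, so $\omega_{m^{r,s}}\le\omega$. Up to a dilation, $C_1^{-1}K_{g_j,N_j}$ is the sum of the kernels of nine operators $m(\LL,iT)\chi(\LL/r)\chi(iT/s)$. Hence the right side of \eqref{crit} is infinite. It remains to prove the claim.

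\smallskip
\emph{Case 1: $\sum R^nU^{1/2}\omega(R,U)=\infty$.} Let $g$ be admissible of the first form. Write
\[
g(\xi,\mu)=\int_\R G(x,\mu)e^{-(1-ix)\xi}dx,\qquad G\in L^1(\R^2).
\]
Put $\zeta=1-ix$ and $\lambda=\mu/N$. By \eqref{gen},
\[
NK_{g,N}(z,Nt)=\frac1{2\pi}\iint G(x,\mu)e^{-i\mu t}\Big(\frac\lambda{4\pi\sinh\lambda\zeta}\Big)^ne^{-\frac{|z|^2}4\lambda\coth\lambda\zeta}\,dx\,d\mu .
\]
The product of the last two factors is bounded by $1$. As $N\to\infty$ it tends to the Euclidean heat kernel $(4\pi\zeta)^{-n}e^{-|z|^2/(4\zeta)}$. Dominated convergence and Fatou's lemma give
\begin{equation}\label{eucl}
\liminf_{N\to\infty}\|K_{g,N}\|_1\ge\Big\|\sum\pm\,\omega(R,U)\,k_R\otimes l_U\Big\|_1,
\end{equation}
where
\[
k_R(z)=(2\pi)^{-2n}\int_{\R^{2n}}e_R(|x|^2)e^{iz\cdot x}dx,\qquad l_U(t)=\frac1{2\pi}\int c_U(\mu)e^{-i\mu t}d\mu .
\]

For large $R$ and $U$, stationary phase shows that $|k_R|\gtrsim R^{-n}$ on $E_R=\{2R<|z|<\frac52R\}$ and that $|l_U|\gtrsim U^{-1/2}$ on $E'_U=(2U,\frac52U)$. Thus
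\[
\int_{E_R}|k_R|\gtrsim R^n,\qquad\int_{E'_U}|l_U|\gtrsim U^{1/2}.
\]
These bounds also hold for the finitely many remaining $R$ and $U$, because $k_R$ and $l_U$ are real analytic and not identically zero.

The sets $E_R\times E_U'$ are disjoint. At each point, the average over all signs of the modulus of the sum in \eqref{eucl} is at least the modulus of any one term. So, for some choice of signs, the right side of \eqref{eucl} is $\gtrsim\sum R^nU^{1/2}\omega(R,U)$, the sum being over the pairs used in $g$. This can be made arbitrarily large.

\smallskip
\emph{Case 2: $\sup_RR^{n+1/2}(\sum_U\omega(R,U)^2)^{1/2}=\infty$.} Each inner sum is finite, so we may take $R$ large. Let $N=64R$ and $K^0=K_{e_R\otimes\chi,N}$, and put $f(\rho)=e_R(\rho^2)$ for $\rho>0$. By stationary phase, $|\widehat f(\tau)|\gtrsim R^{-1/2}$ for $\frac85R\le\tau\le2R$. Lemma \ref{lower}, with $2R$ in place of $R$, then gives $\|K^0\|_1\gtrsim R^{n+1/2}$.

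For a finite sum $g=\sum_U\pm\,\omega(R,U)\,e_R\otimes e_U$ we have
\[
K_{g,N}(z,t)=\sum_U\pm\,\omega(R,U)K^0(z,t-NU).
\]
By the inequalities of Khintchine and Minkowski, the average of $\|K_{g,N}\|_1$ over all signs is at least a constant times
\[
\Big(\sum_U\omega(R,U)^2\Big)^{1/2}\|K^0\|_1\gtrsim R^{n+1/2}\Big(\sum_U\omega(R,U)^2\Big)^{1/2}.
\]
This too can be made arbitrarily large. The claim, and with it Theorem \ref{t3}, is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) In the stated range, \eqref{MRS} implies $\omega_{m^{r,s}}\lesssim R^{-n-\epsilon}(R+U)^{-1/2-\epsilon}$ for some $\epsilon>0$, and Theorem \ref{t3}(i) applies. Outside that range, take $M>\beta_1+\beta_2$ and
\[
\omega=\frac{R^{-M}U^{-1/2}}{\log2U}\quad\text{if }\beta_2\le\tfrac12,\qquad
\omega=\frac{\min(R/U,U/R)^M}{R^{n+1/2}\log2R}\quad\text{otherwise}.
\]
In both cases $\omega$ is regular, $[\omega]=\infty$, and $\sum R^{2\beta_1}(R+U)^{2\beta_2}\omega(R,U)^2<\infty$. The multiplier given by Theorem \ref{t3}(ii) therefore satisfies \eqref{MRS} and defines an unbounded operator.

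(b) Here $\omega_{m^{r,s}}(R,U)\lesssim R^{-n-1/2}d_s(U)$, with $\sup_s\sum_UU^{1/2}d_s(U)<\infty$. So Theorem \ref{t3}(i) applies.

(c) For $F(\xi)=(1-\xi)_+^\delta$, the function $F_r$ has at most one singular point $\rho_0$, near which it is a smooth multiple of $(\rho_0-\rho)_+^\delta$. Hence $|\widehat{F_r}(\tau)|\lesssim(1+|\tau|)^{-\delta-1}$ uniformly in $r$, and $|\widehat{F_1}(\tau)|\sim|\tau|^{-\delta-1}$ for large $|\tau|$. Thus $R^n\int_{I_R}|\widehat{F_r}|\lesssim R^{n-\delta}$, and the two sides are comparable for $r=1$ and large $R$. Now apply \eqref{flagchar} and \eqref{classchar}.
\end{proof}

\end{document}
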